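\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Quantum affine superalgebras away from roots of unity]{On the structure of quantum affine superalgebras away from roots of unity}
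\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fn$ be the positive part of a contragredient Lie superalgebra with a symmetric integer matrix. For every $v\in\C^\times$ that is not a root of unity, we prove that the corresponding Nichols algebra has the same Hilbert series and the same graded Betti numbers as $U(\fn)$. This gives the root multiplicities and the degrees of the defining relations in all symmetrizable affine types. We deduce that $U_v(A(2m,2n)^{(4)})^+$, defined by quantum Serre relations, has the classical Hilbert series for all $m,n$, and is a Nichols algebra exactly when $m\ne n$.
\end{abstract}

\maketitle

\section*{Introduction}

The positive part of a quantized enveloping superalgebra has two definitions. One uses quantum Serre relations. The other divides a free algebra by the radical of a bilinear form, and produces a Nichols algebra of diagonal type. A basic problem is to compare the two algebras with each other, and with the classical enveloping algebra, when the parameter $v$ is not a root of unity. For symmetrizable Kac--Moody Lie algebras this was solved by means of integrable modules, see \cite{Lus} for transcendental $v$ and \cite{HK}, \cite{Tan} in general.

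Symmetrizable affine Lie superalgebras were classified by van de Leur \cite{vdL}, and their Serre-type relations are due to Yamane \cite{Yam}. For a formal parameter, the comparison with the classical algebra comes from Etingof--Kazhdan quantization \cite{EK}, \cite{EG}. This handles transcendental $v$, but not a prescribed algebraic value. Root vectors have been computed explicitly in some families, for instance in untwisted type $A$ \cite{Lee}. Such computations are especially hard for $A(2m,2n)^{(4)}$, whose imaginary root vectors do not commute. Li \cite{Li} carried them out for the smallest member of this family. He proved that $U_v(A(0,2)^{(4)})^+$ is a Nichols algebra with the classical root multiplicities whenever $v$ is not a root of unity, and he gave a PBW basis.

Here we treat all ranks and all types. Let $\fn$ be the positive part of any contragredient Lie superalgebra with a symmetric integer matrix, and let $B(V)$ be the corresponding Nichols algebra. Our main result, Theorem~\ref{thm:main}, says that if $v$ is not a root of unity, then
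\[
\dim B(V)_\beta=\dim U(\fn)_\beta,\qquad
\dim\Tor_k^{B(V)}(\C,\C)_\beta=\dim\Tor_k^{U(\fn)}(\C,\C)_\beta
\]
for all $\beta$ and $k$. No integrability or growth condition is needed, and the Borel subalgebra is arbitrary. Complex matrices, such as that of $D(2,1;\alpha)^{(1)}$, are allowed under the condition of Definition~\ref{def:nr}.

The first equality gives the root multiplicities of $B(V)$. The second gives the number of defining relations in each degree. For affine diagrams with at least five nodes, we deduce that the Serre relations of the finite type subdiagrams define $B(V)$, except in the series $A(r,r)^{(t)}$. For $A(2m,2n)^{(4)}$ we treat every diagram, including the case $m=n$, where the quantum relations were left open in \cite{Yam}. For the other affine diagrams with at most four nodes we obtain the multiplicities and a presentation in the classical degrees, but we do not check Yamane's particular formulas at every $v$. Our PBW bases are those of Kharchenko \cite{Kha}. We count their generators in each degree, but unlike \cite{Li} we do not list the Lyndon words.

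Our main tool is \v Severa's construction of Hopf algebras \cite{Sev}, applied with the Knizhnik--Zamolodchikov (KZ) associator \cite{Dri}. The use of the KZ equation at a numerical parameter goes back to \cite{KL}, and hypergeometric integrals were used in \cite{SV}, \cite{Var} to relate the homology of $\fn$ to quantum groups. The Hopf algebra below and the description of its bar complex are \v Severa's. He applies them with a formal parameter, where a certain map is invertible because its constant term is. The new steps are to prove that this map is invertible at every non-resonant numerical value, and to find the primitive elements there. Both rest on one elementary lemma about Fuchsian equations.

Section 1 collects the background. Section 2 constructs the Hopf algebra and computes its homology and its primitive elements. Section 3 contains the main theorem and the root multiplicities. Section 4 deals with quantum Serre relations.

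\section{Preliminaries}

We work over $\C$ and write $\ii=\sqrt{-1}$. Let $I$ be a finite set, $Q=\bigoplus_{i\in I}\Z\alpha_i$ and $Q_+=\sum_i\Z_{\ge0}\alpha_i$. We write $\gamma\le\beta$ if $\beta-\gamma\in Q_+$. The height of $\beta$ is the sum of its coordinates.

A \emph{datum} consists of a symmetric complex matrix $a=(a_{ij})_{i,j\in I}$ and a homomorphism $p:Q\to\Z/2\Z$, the parity. It defines a bilinear form on $Q$ by $(\alpha_i,\alpha_j)=a_{ij}$. We call $\beta$ isotropic if $(\beta,\beta)=0$.

\begin{defin}\label{def:nr}
The datum is \emph{non-resonant} if the group $\Lambda=\sum_{i,j}\Z a_{ij}$ satisfies $\Lambda\cap\Z=0$.
\end{defin}

We fix a non-resonant datum throughout, and put
\begin{equation}\label{eq:chi}
\chi(\beta,\gamma)=(-1)^{p(\beta)p(\gamma)}e^{\pi\ii(\beta,\gamma)},\qquad q_{ij}=\chi(\alpha_i,\alpha_j).
\end{equation}
The main example is $a=\hbar b$, where $b$ is a symmetric integer matrix and $v=e^{\pi\ii\hbar}$ is not a root of unity. Then $\hbar\notin\mathbb Q$, so the datum is non-resonant, and $q_{ij}=(-1)^{p(\alpha_i)p(\alpha_j)}v^{b_{ij}}$.

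\subsection{Nichols algebras of diagonal type}\label{ss:nichols}
We refer to \cite{HS}. Let $\mathcal C$ be the category of $Q_+$-graded vector spaces with finite-dimensional components, with the braiding $x\otimes y\mapsto\chi(\deg x,\deg y)\,y\otimes x$. Let $V\in\mathcal C$ have a basis $(x_i)_{i\in I}$ with $\deg x_i=\alpha_i$. The tensor algebra $T(V)$ is a Hopf algebra in $\mathcal C$ in which the $x_i$ are primitive. We write $[x,y]=xy-\chi(\deg x,\deg y)yx$ in it.

A \emph{pre-Nichols algebra} is a quotient of $T(V)$ by a graded Hopf ideal contained in heights $\ge2$. The largest such ideal $J$ is the kernel of the quantum symmetrizer, or equivalently the radical of the bilinear form. The Nichols algebra $B(V)=T(V)/J$ is the only pre-Nichols algebra with no nonzero primitive element of height $\ge2$.

Define operators $\partial_i$ by $\partial_i(x_j)=\delta_{ij}$ and
\[
\partial_i(xy)=x\,\partial_i(y)+\chi(\alpha_i,\deg y)\,\partial_i(x)\,y .
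\]
An element of positive degree vanishes in $B(V)$ if and only if all its images under the $\partial_i$ do.

The \emph{Betti numbers} of a connected graded algebra $R$ are the dimensions of the spaces $\Tor_k^R(\C,\C)_\beta$. Recall that $\Tor_1$ is the space of minimal generators. If $R=T(V)/K$ with $K$ in heights $\ge2$, then $\Tor_2=K/(VK+KV)$ is the space of minimal relations.

\subsection{Contragredient Lie superalgebras}
We refer to \cite[Chapter 5]{Mus}. Choose a finite-dimensional space $\fh$ with a nondegenerate symmetric form, and linearly independent $h_i\in\fh$ with $(h_i,h_j)=a_{ij}$. Consider the Lie superalgebra generated by the even abelian subalgebra $\fh$ and elements $e_i,f_i$ of parity $p(\alpha_i)$, with the relations
\[
[h,e_i]=(h,h_i)e_i,\qquad [h,f_i]=-(h,h_i)f_i,\qquad [e_i,f_j]=\delta_{ij}h_i .
\]
Its quotient by the largest ideal meeting $\fh$ trivially is $\fg=\fn^-\oplus\fh\oplus\fn$. We write $\fn=\ff/\fr$, where $\ff$ is the free Lie superalgebra on the $e_i$. Rescaling $a$ does not change $\fr$. By the definition of $\fg$,
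\begin{equation}\label{eq:simple}
\text{if $u\in\fn_\beta$, $\beta$ has height $\ge2$, and all $[f_i,u]=0$, then $u=0$.}
\end{equation}

\begin{defin}\label{def:double}
A \emph{double} is a Lie superalgebra $\fd=\bigoplus_{\beta\in Q_+\cup-Q_+}\fd_\beta$, with $\fd_\beta$ finite-dimensional of parity $p(\beta)$, such that:

(1) $\fd$ has a nondegenerate supersymmetric invariant form, and $(\fd_\beta,\fd_\gamma)=0$ unless $\beta+\gamma=0$.

(2) There is an additive map $Q\to\fd_0$, $\beta\mapsto h_\beta$, with $(h_\beta,h_\gamma)=(\beta,\gamma)$ and $[h,x]=(h,h_\beta)x$ for $h\in\fd_0$, $x\in\fd_\beta$.

(3) The subalgebra $\fd^+=\bigoplus_{\beta>0}\fd_\beta$ is generated by nonzero elements $e_i\in\fd_{\alpha_i}$.
\end{defin}

We put $\fd^-=\bigoplus_{\beta<0}\fd_\beta$. Since $a$ is symmetric, $\fg$ is a double.

To treat algebras defined by only some of the relations, we need more doubles. Call $\Sigma\subseteq Q_+$ a \emph{lower set} if $0\le\gamma\le\beta\in\Sigma$ implies $\gamma\in\Sigma$. Let $\fr_\Sigma\subseteq\ff$ and $J_\Sigma\subseteq T(V)$ be the ideals generated by the components $\fr_\beta$, respectively $J_\beta$, with $\beta\in\Sigma$. Put
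\[
\fn_\Sigma=\ff/\fr_\Sigma,\qquad B_\Sigma(V)=T(V)/J_\Sigma .
\]
For $\Sigma=Q_+$ these are $\fn$ and $B(V)$.

\begin{lemma}\label{lem:double}
For every lower set $\Sigma$ there is a double $\fd$ with $\fd^+=\fn_\Sigma$.
\end{lemma}

\begin{proof}
The standard cobracket, given by $\eta(\fh)=0$ and $\eta(e_i)=\frac12(e_i\otimes h_i-h_i\otimes e_i)$, makes both $\tilde\fb=\fh\ltimes\ff$ and $\fh\ltimes\fn$ into Lie superbialgebras. Hence $\fr$ is a coideal of $\tilde\fb$. Since $\eta$ preserves degrees and $\Sigma$ is a lower set, $\eta(\fr_\beta)\subseteq\fr_\Sigma\otimes\tilde\fb+\tilde\fb\otimes\fr_\Sigma$ for $\beta\in\Sigma$. By the cocycle identity, $\fr_\Sigma$ is a coideal. So $\fb=\fh\ltimes\fn_\Sigma$ is a graded Lie superbialgebra.

Let $\fd=\fb\oplus\fb^*$ be its Drinfeld double \cite{And}, formed with the graded dual. Conditions (1) and (3) are clear. We have $\fd_0=\fh\oplus\fh^*$, and $[\xi,e_i]=\frac12\xi(h_i)e_i$ for $\xi\in\fh^*$. Thus (2) holds with $h_{\alpha_i}=\frac12h_i+(h_i,\cdot\,)$.
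\end{proof}

\subsection{The KZ associator}\label{ss:kz}
Let $A_0,A_1$ be endomorphisms of a finite-di\-men\-sion\-al space, with eigenvalues in $\Lambda$. No two of these eigenvalues differ by a nonzero integer. So the equation
\begin{equation}\label{eq:kz}
G'(z)=\Big(\frac{A_0}{z}+\frac{A_1}{z-1}\Big)G(z)
\end{equation}
has unique solutions on $(0,1)$ of the form
\[
G_0=P_0(z)z^{A_0},\qquad G_1=P_1(1-z)(1-z)^{A_1},
\]
with $P_0,P_1$ holomorphic near $0$ and $P_0(0)=P_1(0)=1$. Put $\Phi(A_0,A_1)=G_1^{-1}G_0$.

The same construction defines $\Phi(sA_0,sA_1)$ as a holomorphic function of $s\in\C$, outside a closed discrete set that contains neither $0$ nor $1$. Its Taylor series at $s=0$ is Drinfeld's formal KZ associator \cite{Dri}. By analytic continuation, identities for the formal associator remain true at $s=1$. In particular:

($\Phi$1) If a linear map $f$ satisfies $fA_k=A'_kf$ for $k=0,1$, where $A_0',A_1'$ also have eigenvalues in $\Lambda$, then $f\Phi(A_0,A_1)=\Phi(A_0',A_1')f$.

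($\Phi$2) If $A_0$ and $A_1$ commute, then $\Phi(A_0,A_1)=1$.

\begin{lemma}\label{lem:liouville}
Suppose that the eigenvalues of $A_0$, $A_1$ and $A_0+A_1$ lie in $\Lambda$, and let $\Phi=\Phi(A_0,A_1)$. If $A_0w=0$ and $A_1\Phi w=0$, then $\Phi w=w$.
\end{lemma}

\begin{proof}
We may assume $w\ne0$. The solution $g=G_0w=G_1\Phi w$ of \eqref{eq:kz} equals $P_0(z)w$ near $0$ and $P_1(1-z)\Phi w$ near $1$. So it is holomorphic at both singular points and extends to an entire function. For large $z$ we have $|g'|\le C|g|/|z|$, so $g$ has polynomial growth. Hence it is a polynomial, of some degree $d$. Comparing leading coefficients in \eqref{eq:kz} shows that $d$ is an eigenvalue of $A_0+A_1$. Thus $d\in\Lambda\cap\Z=0$, and $w=g(0)=g(1)=\Phi w$.
\end{proof}

\subsection{\v Severa's construction}
Let $\mathcal D$ be a braided monoidal category with braiding $c$, and let $(M,\Delta,\varepsilon)$ be a cocommutative coalgebra in $\mathcal D$. Let $F:\mathcal D\to\mathcal C$ be a braided comonoidal functor, with structure maps $\pr:F(X\otimes Y)\to F(X)\otimes F(Y)$. These maps need not be invertible. Suppressing associativity constraints, define
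\[
\Theta_{X,Y}=\pr\circ F(1\otimes\Delta\otimes1):\ F(X\otimes M\otimes Y)\longrightarrow F(X\otimes M)\otimes F(M\otimes Y).
\]

\begin{theor}[{\cite[Theorem 1 and its proof]{Sev}}]\label{thm:severa}
Suppose that the counit $F(M)\to\C$ and all $\Theta_{X,Y}$ are bijective. Then $H=F(M\otimes M)$ is a Hopf algebra in $\mathcal C$, with product $F(1\otimes\varepsilon\otimes1)\Theta_{M,M}^{-1}$, antipode $F(c)$, and coproduct
\[
\Delta_H=\pr\circ F\big((1\otimes c\otimes1)(\Delta\otimes\Delta)\big).
\]
Consider the simplicial object $k\mapsto F(M^{\otimes(k+1)})$, whose faces and degeneracies apply $\varepsilon$ and $\Delta$ to one factor. Iterating $\Theta$ identifies it with the bar construction $k\mapsto H^{\otimes k}$ of the augmented algebra $H$.
\end{theor}

\subsection{Lyndon word theory}
Let $o_\beta$ be the order of $\chi(\beta,\beta)$ if this is a root of unity different from $1$, and let $o_\beta=\infty$ otherwise. We use Kharchenko's theorem with the conventions of \cite{HZ} and \cite{Li}.

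\begin{theor}[\cite{Kha}]\label{thm:kha}
Every pre-Nichols algebra contains a totally ordered set of homogeneous elements, called root vectors, with the following properties. Each is the bracketing of a Lyndon word or a power of such a bracketing. The decreasing products of root vectors, in which each root vector of degree $\beta$ has exponent less than $o_\beta$, form a basis.
\end{theor}

The \emph{multiplicity} of $\beta$ is the number of root vectors of degree $\beta$.

\section{The Hopf algebra of a double}

In this section $\fd$ is a double and $U=U(\fd^+)$. The Koszul sign rule is in force, and $\tau$ denotes the super flip.

\subsection{A braided category}
Let $M=U(\fd)\otimes_{U(\fd_0\oplus\fd^-)}\C$ be induced from the trivial module. As a $U$-module, $M=U$. The usual coproduct $\Delta:M\to M\otimes M$ and counit $\varepsilon:M\to\C$ are maps of $\fd$-modules.

Let $\mathcal D$ be the category whose objects are the parenthesized tensor products of copies of $M$ and $\C$, and whose morphisms are the $\fd$-module maps of degree zero. Put $F(X)=X/\fd^+X$. The module $X\otimes M$ is free over $U$ on $X\otimes1$. So $x\mapsto[x\otimes1]$ is a graded linear isomorphism
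\begin{equation}\label{eq:free}
X\cong F(X\otimes M),
\end{equation}
and likewise $Y\cong F(M\otimes Y)$.

Let $\Omega_\beta\in\fd_\beta\otimes\fd_{-\beta}$ be the components of the tensor inverse to the invariant form, and let $\Omega=\sum_\beta\Omega_\beta$. On each vector of $X\otimes Y$ this sum is finite. It defines a natural $\fd$-module endomorphism $\Omega_{X,Y}$, which is compatible with $\tau$.

\begin{lemma}\label{lem:eigen}
For $X,Y\in\mathcal D$, all eigenvalues of $\Omega_{X,Y}$ lie in $\Lambda$.
\end{lemma}

\begin{proof}
This is the usual Casimir argument. Put $\mathbf r=\frac12\Omega_0+\sum_{\beta>0}\Omega_\beta$, so that $\Omega=\mathbf r+\tau\mathbf r$. By the invariance of $\Omega$, the tensor $[\mathbf r,e_i\otimes1+1\otimes e_i]$ is antisymmetric. Its first legs have degrees $\ge0$, hence so do its second legs. Its component in $\fd_0\otimes\fd_{\alpha_i}$ is $\frac12h_{\alpha_i}\otimes e_i$. So it equals $\frac12(h_{\alpha_i}\otimes e_i-e_i\otimes h_{\alpha_i})$.

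Let $\kappa$ be the operator obtained by multiplying the two legs of $\mathbf r$. Then $[\kappa,e_i]=\frac12a_{ii}e_i$. Hence $\kappa$ acts on $M_\beta$ by the scalar $\rho(\beta)$, where $\rho$ is additive and $\rho(\alpha_i)=\frac12a_{ii}$. Define $C_X=\kappa-\rho(\beta)$ on $X_\beta$. Then $C_M=0$ and
\begin{equation}\label{eq:cas}
C_{X\otimes Y}=C_X\otimes1+1\otimes C_Y+\Omega_{X,Y}.
\end{equation}
By induction on the number of factors, every $C_X$ is a $\fd$-module map.

Let $\beta=\alpha_{i_1}+\dots+\alpha_{i_n}$. On $F(X)_\beta$, the operator $C_X$ is the scalar
\[
\tfrac12(\beta,\beta)-\rho(\beta)=\sum_{k<l}a_{i_ki_l}\in\Lambda .
\]
The kernel of $X_\beta\to F(X)_\beta$ is $\sum_ie_iX_{\beta-\alpha_i}$. By induction on the height, all eigenvalues of $C_X$ lie in $\Lambda$. The operators in \eqref{eq:cas} commute with each other, by the naturality of $\Omega$. The lemma follows.
\end{proof}

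On $X\otimes Y\otimes Z$, the sum $\Omega_{X,Y}+\Omega_{Y,Z}$ is conjugate by a flip to $\Omega_{Y,X\otimes Z}$. So Lemma~\ref{lem:liouville} applies to $A_0=\Omega_{X,Y}$ and $A_1=\Omega_{Y,Z}$, degree by degree. It also applies on any subquotient stable under these two operators.

Define the associativity constraint $(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ and the braiding by
\[
\Phi_{X,Y,Z}=\Phi(\Omega_{X,Y},\Omega_{Y,Z}),\qquad c_{X,Y}=\tau\circ e^{\pi\ii\Omega_{X,Y}} .
\]
Let $\pr:F(X\otimes Y)\to F(X)\otimes F(Y)$ be the natural projection.

\begin{propo}\label{prop:cat}
With these structures $\mathcal D$ is a braided monoidal category, $M$ is a cocommutative coalgebra in $\mathcal D$, and $F:\mathcal D\to\mathcal C$ is a braided comonoidal functor.
\end{propo}

\begin{proof}
By ($\Phi$1), the maps $\Phi_{X,Y,Z}$ are natural module isomorphisms. By ($\Phi$2), they are identities when one argument is $\C$. If $\Omega$ is replaced by $s\Omega$ with $s$ formal, the pentagon and hexagon identities hold by \cite{Dri}. In each degree they involve finitely many operators on a finite-dimensional space. So they hold at $s=1$, by Section~\ref{ss:kz}.

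We have $\Omega(1\otimes1)=0$, and $1$ generates $M$. Hence $\Omega\Delta=0$. It follows that $c\Delta=\Delta$, and that $\Phi$ is the identity on the image of $(\Delta\otimes1)\Delta$. This proves the claim about $M$.

For $\beta\ne0$, one leg of $\Omega_\beta$ lies in $\fd^+$. So $\pr$ intertwines $\Omega_{X,Y}$ with the operator that is the scalar $(\beta,\gamma)$ on $F(X)_\beta\otimes F(Y)_\gamma$. By \eqref{eq:chi}, $\pr$ is compatible with the braidings. On a triple product these diagonal operators commute. So $\pr$ is compatible with the associativity constraints, by ($\Phi$1) and ($\Phi$2).
\end{proof}

\subsection{Invertibility}
The next proposition is the key step. Its proof is a filtered version of the structure theorem for Hopf modules.

\begin{propo}\label{prop:segal}
The map $\Theta_{X,Y}$ is bijective for all $X,Y\in\mathcal D$.
\end{propo}

\begin{proof}
Put $Z=X\otimes M$ and $Z'=M\otimes Y$. Applying $\Delta$ to the factor $M$ and changing parentheses gives morphisms
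\[
\iota:(X\otimes M)\otimes Y\to Z\otimes Z',\qquad \mu:Z\to Z\otimes M,\qquad \mu':Z'\to M\otimes Z' .
\]
We have $\Theta_{X,Y}=\pr\circ F(\iota)$. By the counit axiom, $\iota$ is injective, $(1\otimes\varepsilon)\mu=1$ and $(\varepsilon\otimes1)\mu'=1$. By coassociativity and Mac Lane coherence,
\begin{equation}\label{eq:coass}
\Phi_{Z,M,Z'}(\mu\otimes1)\iota=(1\otimes\mu')\iota .
\end{equation}

Let $Z^n\subseteq Z$ be the $U$-submodule generated by the elements of height $\le n$. It is a $\fd$-submodule, and $\mu(Z^n)\subseteq Z^n\otimes M$. Put $\bar Z=\bigoplus_nZ^n/Z^{n-1}$. The part of height $n$ in $Z^n/Z^{n-1}$ is the part of height $n$ in $F(Z)$, and it is killed by $\fd^-$. Since $Z$ is free over $U$, the module $\bar Z$ is free over $U$ on this copy of $F(Z)$.

Let $\bar\mu:\bar Z\to\bar Z\otimes M$ be the induced module map, and let $z\in F(Z)\subseteq\bar Z$. By comparing heights we get $\bar\mu(z)\in F(Z)\otimes1$. The counit axiom then gives $\bar\mu(z)=z\otimes1$. Since $\Omega(z\otimes1)=0$, it follows that $\Omega\bar\mu=0$. Moreover, under the identification $\bar Z=F(Z)\otimes U$ we have $\bar\mu=1\otimes\Delta$. In the same way we get $\bar Z'=U\otimes F(Z')$, $\bar\mu'=\Delta\otimes1$ and $\Omega\bar\mu'=0$.

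Give $Z\otimes Z'$ and $Z\otimes M\otimes Z'$ the total filtrations, with $M$ in filtration degree $0$. Let $L\subseteq\bar Z\otimes\bar Z'$ be the associated graded space of the image of $\iota$. The operators $\Omega_{Z,M}$ and $\Omega_{M,Z'}$ preserve the filtration. So by ($\Phi$1) and \eqref{eq:coass}, every $w\in L$ satisfies
\[
\Phi(\Omega_{\bar Z,M},\Omega_{M,\bar Z'})\,(\bar\mu\otimes1)w=(1\otimes\bar\mu')w .
\]
Here $(\bar\mu\otimes1)w$ is killed by $\Omega_{\bar Z,M}$, and the right side is killed by $\Omega_{M,\bar Z'}$. Lemma~\ref{lem:liouville} gives $(\bar\mu\otimes1)w=(1\otimes\bar\mu')w$. In $U\otimes U$, the kernel of $\Delta\otimes1-1\otimes\Delta$ is $\Delta(U)$. Therefore
\[
L\subseteq F(Z)\otimes\Delta(U)\otimes F(Z').
\]
Both sides have the graded dimension of $X\otimes U\otimes Y$, by the injectivity of $\iota$ and \eqref{eq:free}. So they are equal. In particular $L$ contains $F(Z)\otimes1\otimes1\otimes F(Z')$.

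In height $n$, the $n$-th filtration step of $Z\otimes Z'$ is the whole space, and the previous step is $\fd^+Z\otimes Z'+Z\otimes\fd^+Z'$. So the last inclusion says that the image of $\iota$ maps onto $F(Z)\otimes F(Z')$. Thus $\Theta_{X,Y}$ is surjective. Its source and target both have the graded dimension of $X\otimes Y$, so it is bijective.
\end{proof}

Since $F(M)=\C$, Theorem~\ref{thm:severa} now gives a Hopf algebra $H(\fd)=F(M\otimes M)$ in $\mathcal C$.

\subsection{Homology}

\begin{propo}\label{prop:tor}
The algebra $H(\fd)$ is a pre-Nichols algebra of $V$. It has the same Hilbert series and the same Betti numbers as $U$.
\end{propo}

\begin{proof}
The Hilbert series agree by \eqref{eq:free}. Parenthesize all tensor powers of $M$ from the left. An associativity constraint with a unit argument is the identity. So the face maps $M^{\otimes(k+1)}\to M^{\otimes k}$ in $\mathcal D$ are the undeformed maps $1\otimes\dots\otimes\varepsilon\otimes\dots\otimes1$. Their alternating sums form the homogeneous bar resolution of $\C$ by free $U$-modules. Applying $F$ gives a complex that computes $\Tor^U(\C,\C)$. By Theorem~\ref{thm:severa}, this complex is isomorphic to the bar complex of $H(\fd)$. So the Betti numbers agree.

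In particular, $\Tor_1$ is concentrated in height one. Hence $H(\fd)$ is generated by the elements $x_i=[e_i\otimes1]$. They form a basis in height one, and they are primitive for degree reasons.
\end{proof}

\subsection{Primitive elements}

\begin{propo}\label{prop:prim}
Let $u\in M$ be homogeneous of positive degree, and suppose that $x=[u\otimes1]$ is primitive in $H(\fd)$. Then $u\in\fd^+$, and $\fd^-u=0$ in $M$.
\end{propo}

\begin{proof}
Write $H=H(\fd)$, $\Theta=\Theta_{M,M}$ and $c=c_{M,M}$. In the first two paragraphs we suppress associativity constraints. Put
\[
\Delta_H^{\pm}=\pr\circ F\big((1\otimes c^{\pm1}\otimes1)(\Delta\otimes\Delta)\big),
\]
so that $\Delta_H^+=\Delta_H$. We have $c\Delta=\Delta$ and
\[
c_{M\otimes M,M\otimes M}=(1\otimes c\otimes1)(c\otimes c)(1\otimes c\otimes1).
\]
Since $F$ is braided, this gives $c_{H,H}\Delta_H^-=\Delta_H^+$. Hence $\Delta_H^\pm x=x\otimes1+1\otimes x$ for both signs. Also $F(c^{\pm1})x=-x$, because $F(c)$ is the antipode.

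By naturality, $(1\otimes\Delta)c^{\pm1}=(c^{\pm1}\otimes1)(1\otimes c^{\pm1})(\Delta\otimes1)$. Therefore
\begin{equation}\label{eq:braid}
\Theta\circ F(c^{\pm1}\otimes1)\circ F(1\otimes\Delta)=\big(F(c^{\pm1})\otimes1\big)\circ\Delta_H^\pm .
\end{equation}

Now work in $W=F((M\otimes M)\otimes M)$, and let $A_0$ and $A_1$ be the actions of $\Omega$ on the first two and the last two factors. Put $\Phi=\Phi(A_0,A_1)$ and $\sigma=F(c\otimes1)$. The two degeneracies of $x$ are
\[
y=[\Delta u\otimes1],\qquad z=\Phi^{-1}[u\otimes1\otimes1].
\]
By Theorem~\ref{thm:severa}, $\Theta y=1\otimes x$ and $\Theta z=x\otimes1$. By \eqref{eq:braid}, $\Theta\sigma^{\pm1}z=1\otimes x-x\otimes1$. Since $\Theta$ is injective,
\begin{equation}\label{eq:sigma}
\sigma z=\sigma^{-1}z=y-z .
\end{equation}

Thus $z$ is fixed by $\sigma^2=e^{2\pi\ii A_0}$. The entire function $(e^{2\pi\ii\lambda}-1)/\lambda$ has no zero in $\Lambda$, so $A_0z=0$. Also $A_1\Phi z=0$, because $\Omega(1\otimes1)=0$. Lemma~\ref{lem:liouville} gives $z=[u\otimes1\otimes1]$. Since $A_0z=0$, we get $\sigma z=[1\otimes u\otimes1]$.

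Under the isomorphism $W\cong M\otimes M$ of \eqref{eq:free}, the equations \eqref{eq:sigma} and $A_0z=0$ become
\[
\Delta u=u\otimes1+1\otimes u,\qquad \Omega(u\otimes1)=0 .
\]
The first says that $u$ is primitive in $U$, so $u\in\fd^+$. The second says that $\Omega_{-\beta}(u\otimes1)=0$ for every $\beta>0$. Since $\fd_\beta$ embeds in $M$, this means that $\fd^-u=0$.
\end{proof}

\section{Root multiplicities of $B(V)$}

\begin{theor}\label{thm:main}
For every non-resonant datum, $B(V)$ has the same Hilbert series and the same Betti numbers as $U(\fn)$. In particular,
\[
\sum_\beta\dim B(V)_\beta\,e^\beta=\prod_{\beta\text{ odd}}(1+e^\beta)^{\dim\fn_\beta}\prod_{\beta\text{ even}}(1-e^\beta)^{-\dim\fn_\beta}.
\]
More generally, for every lower set $\Sigma$, the algebra $B_\Sigma(V)$ is a pre-Nichols algebra with the same Hilbert series and the same Betti numbers as $U(\fn_\Sigma)$.
\end{theor}

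\begin{proof}
First take $\fd=\fg$. Let $[u\otimes1]\in H(\fg)$ be primitive and homogeneous of height $\ge2$. By Proposition~\ref{prop:prim}, $u\in\fn$ and $f_iu=0$ in $M$ for all $i$. But $f_iu$ is the element $[f_i,u]$ of $\fn\subseteq M$. So $u=0$ by \eqref{eq:simple}. Hence the pre-Nichols algebra $H(\fg)$ is $B(V)$, and Proposition~\ref{prop:tor} proves the first claim. The product formula follows from the PBW theorem for $U(\fn)$.

Now let $\fd$ be the double of Lemma~\ref{lem:double}, and write $H(\fd)=T(V)/K$. Then $K\subseteq J$. For $\beta\in\Sigma$ we have
\[
\dim H(\fd)_\beta=\dim U(\fn_\Sigma)_\beta=\dim U(\fn)_\beta=\dim B(V)_\beta ,
\]
so $K_\beta=J_\beta$. The algebra $U(\fn_\Sigma)$ is defined by relations with degrees in $\Sigma$. Comparing $\Tor_2$, we see that $K$ is generated by its components with degrees in $\Sigma$. Hence $K=J_\Sigma$, and Proposition~\ref{prop:tor} applies again.
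\end{proof}

\begin{corol}\label{cor:mult}
Let $\Sigma$ be a lower set, and put $n_\beta=\dim(\fn_\Sigma)_\beta$. The multiplicity of $\beta$ in $B_\Sigma(V)$ is $n_\beta-n_\gamma$ if $\beta=2\gamma$ with $\gamma$ odd and not isotropic, and it is $n_\beta$ otherwise. A PBW basis is formed by the decreasing products of root vectors in which those of odd isotropic degree have exponent at most one.
\end{corol}

\begin{proof}
Since $\Lambda$ is a group and $\Lambda\cap\Z=0$, we have $\Lambda\cap\mathbb Q=0$. So $\chi(\beta,\beta)$ is a root of unity only for isotropic $\beta$, and then it equals $(-1)^{p(\beta)}$. Thus $o_\beta=2$ for odd isotropic $\beta$, and $o_\beta=\infty$ otherwise.

By Theorem~\ref{thm:kha}, a root vector of degree $\beta$ contributes a factor $1+e^\beta$ to the Hilbert series in the first case, and $(1-e^\beta)^{-1}$ in the second. In the Hilbert series of $U(\fn_\Sigma)$, write $1+e^\gamma=(1-e^{2\gamma})/(1-e^\gamma)$ for each odd non-isotropic $\gamma$. Now compare exponents, by induction on the height.
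\end{proof}

\begin{remar}
Theorem~\ref{thm:main} covers every braiding matrix $(q_{ij})$ for which the numbers $q_{ij}q_{ji}$, including those with $i=j$, generate a torsion-free group $\Gamma$. Indeed, $\Gamma$ is then free abelian, so there is a homomorphism $\ell:\Gamma\to\C$ with $e^{2\pi\ii\ell(g)}=g$. Put $a_{ij}=\ell(q_{ij}q_{ji})$, and define $p$ by $q_{ii}=(-1)^{p(\alpha_i)}e^{\pi\ii a_{ii}}$. This datum is non-resonant, and the braiding \eqref{eq:chi} is twist equivalent to the given one. Twisting changes neither the Hilbert series nor the Betti numbers.
\end{remar}

\section{The isomorphism of $B(V)$ and $U_v^+$}

From now on $b$ is a symmetric integer matrix, $v=e^{\pi\ii\hbar}$ is not a root of unity, and $a=\hbar b$.

\subsection{One presentation for all $v$}
The space of minimal relations of $U(\fn)$ is $\fr/[\ff,\fr]$.

\begin{theor}\label{thm:uniform}
There is a set of homogeneous polynomials in the $x_i$, with coefficients in $\Z[v^{\pm1}]$ and with exactly $\dim(\fr/[\ff,\fr])_\beta$ members in each degree $\beta$, which is a minimal set of defining relations of $B(V)$ for every $v$ that is not a root of unity.

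Moreover, suppose that a finite set of homogeneous polynomials with such coefficients defines $B(V)$ for a transcendental $v$. Then it does so for all but finitely many $v$ that are not roots of unity.
\end{theor}

\begin{proof}
Let $\mathcal O$ be the ring of Laurent polynomials over $\mathbb Q$ with all cyclotomic polynomials inverted. It is a principal ideal domain. Its maximal ideals are the kernels of evaluation at nonzero algebraic numbers that are not roots of unity.

Let $\mathcal J$ be the kernel of the quantum symmetrizer over $\mathcal O$. By Theorem~\ref{thm:main}, the rank of the symmetrizer in degree $\beta$ is the same at every point of the spectrum of $\mathcal O$. By the Smith normal form, $\mathcal J_\beta$ specializes to $J_\beta$ at every $v$ that is not a root of unity. Hence the finitely generated module $E_\beta=\mathcal J_\beta/(V\mathcal J+\mathcal JV)_\beta$ specializes to $\Tor_2^{B(V)}(\C,\C)_\beta$. Its fibres have constant dimension, again by Theorem~\ref{thm:main}, so it is free. Lift bases of the $E_\beta$ and clear denominators. This proves the first claim.

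A set as in the second claim lies in $\mathcal J$ and spans $\bigoplus_\beta E_\beta$ over the fraction field. So this module has finite rank, and the set spans it modulo all but finitely many maximal ideals.
\end{proof}

\subsection{Affine diagrams with at least five nodes}
Let $\fg$ be a symmetrizable affine Lie superalgebra, with any Dynkin diagram having at least five nodes. Let $\Sigma_4$ be the set of elements of $Q_+$ with at most four nonzero coordinates, and define $U_v^+=B_{\Sigma_4}(V)$.

Every proper subdiagram is of finite type, so its Nichols algebra has a finite root system by Corollary~\ref{cor:mult}. The defining relations of such Nichols algebras are listed explicitly in \cite[Theorem 3.1]{Ang}. Thus $U_v^+$ is defined by these quantum Serre relations, taken over the subdiagrams with at most four nodes.

We use Yamane's presentation of the classical algebra \cite[Section 3.5 and Theorem 4.1.1]{Yam}; see also \cite{GHS} for the exceptional series. Each of his Serre-type relations involves at most four generators, and the following holds. We have $\fn_{\Sigma_4}=\fn$, unless $\fg$ is of type $A(r,r)^{(t)}$ with $t\in\{1,2,4\}$. In those types $\fn_{\Sigma_4}$ is the positive part of $\fsl(r+1|r+1)^{(t)}$, and the kernel of $\fn_{\Sigma_4}\to\fn$ is the nonzero central ideal coming from the identity matrix.

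\begin{theor}\label{thm:affine}
Let $v$ not be a root of unity. If $\fg$ is not of type $A(r,r)^{(t)}$, then $U_v^+\cong B(V)$. If $\fg$ is of type $A(r,r)^{(t)}$, then $U_v^+$ is not a Nichols algebra, and it has the Hilbert series of the enveloping algebra of the positive part of $\fsl(r+1|r+1)^{(t)}$.
\end{theor}

\begin{proof}
By Theorem~\ref{thm:main}, $U_v^+$ has the Hilbert series of $U(\fn_{\Sigma_4})$, and $B(V)$ has that of $U(\fn)$. So the surjection $U_v^+\to B(V)$ is bijective if and only if $\fn_{\Sigma_4}=\fn$.
\end{proof}

\subsection{The family $A(2m,2n)^{(4)}$}
Let $N=m+n\ge1$ and $I=\{0,\dots,N\}$. Choose signs $d_1,\dots,d_N$, of which $m$ are $+1$ and $n$ are $-1$. Take pairwise orthogonal vectors $\delta,\epsilon_1,\dots,\epsilon_N$, where $\delta$ has square $0$ and $\epsilon_k$ has square $d_k$. Declare $\delta$ to be odd, and $\epsilon_k$ to be odd exactly when $d_k=-1$. Put
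\[
\alpha_0=\delta-\epsilon_1,\qquad \alpha_k=\epsilon_k-\epsilon_{k+1}\quad(0<k<N),\qquad \alpha_N=\epsilon_N ,
\]
and let $b$ be the Gram matrix of the $\alpha_i$. These are the Dynkin diagrams of $A(2m,2n)^{(4)}$, see \cite{Yam}, \cite{XZ}. For $N=1$ and $d_1=1$ we recover the braiding studied in \cite{Li}, whose parameter $q$ is our $v$.

Define $U_v^+=U_v(A(2m,2n)^{(4)})^+$ as the quotient of $T(V)$ by the following elements.

(S1) $x_j^2$, for $0<j<N$ with $d_j\ne d_{j+1}$.

(S2) $[x_i,x_j]$, for $j>i+1$.

(S3) $(\ad x_i)^{l+1}x_j$, for $\alpha_i$ not isotropic and $|i-j|=1$. Here $l=2$ if $i\in\{0,N\}$, and $l=1$ otherwise.

(S4) $[x_j,[x_{j-1},[x_j,x_{j+1}]]]$, for $0<j<N$ with $d_j\ne d_{j+1}$.

Let $\fr'\subseteq\ff$ be generated by the same expressions in the $e_i$, with supercommutators. Yamane's theorem for these diagrams says that $\fn'=\ff/\fr'$ is the positive part of $\fsl(2m+1|2n+1)^{(4)}$. If $m\ne n$, then $\fn'=\fn$. If $m=n$, the kernel of $\fn'\to\fn$ is central and has a basis with one element in each degree $(4k+2)\delta$, $k\ge0$.

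The roots of $\fn'$ are known \cite{vdL}. The real ones have multiplicity one. They are the positive elements among
\begin{equation}\label{eq:real}
\pm\epsilon_k+r\delta,\qquad \pm\epsilon_k\pm\epsilon_l+2r\delta\qquad(k\ne l,\ r\in\Z),
\end{equation}
together with the doubles of the odd roots of the first kind. For $r>0$,
\begin{equation}\label{eq:imag}
\dim\fn'_{r\delta}=\begin{cases}1,& r\text{ odd},\\ N+1,& r\equiv2\pmod4,\\ N,& r\equiv0\pmod4.\end{cases}
\end{equation}

\begin{lemma}\label{lem:hold}
The elements {\rm(S1)--(S4)} vanish in $B(V)$.
\end{lemma}

\begin{proof}
Write $\tilde q_{ij}=q_{ij}q_{ji}$. In (S1) we have $q_{jj}=-1$, so $\partial_j(x_j^2)=0$. For the other elements we use the identity
\[
\partial_k[x_i,y]=x_i\,\partial_k(y)-\chi(\alpha_i,\deg y)\,q_{ki}\,\partial_k(y)\,x_i .
\]
It shows that only the operator $\partial_k$ belonging to the last letter of the bracket needs to be checked. It also gives
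\[
\partial_j\big((\ad x_i)^{l+1}x_j\big)=\prod_{s=0}^{l}(1-q_{ii}^s\tilde q_{ij})\,x_i^{l+1}\qquad(i\ne j).
\]
This vanishes in (S2), where $l=0$, and in (S3), since $q_{ii}^l\tilde q_{ij}=1$ in both cases.

In (S4) put $i=j-1$ and $k=j+1$. Then $\tilde q_{ik}=1$ and $\tilde q_{ij}\tilde q_{jk}=1$. We get $\partial_k[x_i,[x_j,x_k]]=(1-\tilde q_{jk})[x_i,x_j]$. Using $x_j^2=0$, we obtain
\[
\partial_k[x_j,[x_i,[x_j,x_k]]]=(1-\tilde q_{jk})(1-\tilde q_{ij}\tilde q_{jk})\,x_jx_ix_j=0 .\qedhere
\]
\end{proof}

\begin{theor}\label{thm:A4}
Let $v$ not be a root of unity, and consider any Dynkin diagram of $A(2m,2n)^{(4)}$.

{\rm(a)} The algebra $U_v^+$ has the Hilbert series and the Betti numbers of $U(\fn')$. It has a PBW basis with one root vector for each positive element of \eqref{eq:real}, and with imaginary root multiplicities given by \eqref{eq:imag}.

{\rm(b)} If $m\ne n$, then $U_v^+\cong B(V)$.

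{\rm(c)} If $m=n$, a minimal presentation of $B(V)$ consists of {\rm(S1)--(S4)} and exactly one more relation in each degree $(4k+2)\delta$, $k\ge0$. The multiplicities of $B(V)$ are those in {\rm(a)}, except that $(4k+2)\delta$ has multiplicity $N$.
\end{theor}

\begin{proof}
Let $\Sigma$ be the smallest lower set containing the degrees of (S1)--(S4). It does not contain $2\delta=2\sum_i\alpha_i$. So $\fr'$ and $\fr$ agree in all degrees in $\Sigma$, and $\fn_\Sigma=\fn'$. We claim that $B_\Sigma(V)=U_v^+$.

Let $K$ be the ideal generated by (S1)--(S4). By Lemma~\ref{lem:hold}, $K\subseteq J_\Sigma$. The listed relations have pairwise distinct degrees. By Theorem~\ref{thm:main} for $\Tor_2$, the space $J_\Sigma/(VJ_\Sigma+J_\Sigma V)$ has dimension at most one in each of these degrees, and it vanishes in all others. By induction on the height, the equality $K=J_\Sigma$ follows once we show that no listed relation lies in the ideal generated by the listed relations of smaller degree.

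For (S1), (S2) and (S3) there are no listed relations of smaller degree, and the elements are nonzero in $T(V)$. For (S4) the relations of smaller degree are $x_j^2$ and $[x_{j-1},x_{j+1}]$. The word $x_jx_{j-1}x_jx_{j+1}$ occurs in no element of the ideal they generate, while it has coefficient $1$ in (S4). This proves the claim.

Now (a) follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:mult}. The doubles of the odd non-isotropic roots get multiplicity $1-1=0$. If $m\ne n$, then $\fn'=\fn$, so $U_v^+$ and $B(V)$ have the same Hilbert series. This gives (b).

Let $m=n$. Since $\fr/\fr'$ is central in $\fn'$, we have $[\ff,\fr]\subseteq\fr'$. For $\beta\notin\Sigma$ we also have $\fr'_\beta=[\ff,\fr']_\beta$. Hence $(\fr/[\ff,\fr])_\beta=(\fr/\fr')_\beta$ for $\beta\notin\Sigma$. By Theorem~\ref{thm:main}, the minimal relations of $B(V)$ with degrees outside $\Sigma$ are as stated in (c). Those with degrees in $\Sigma$ are (S1)--(S4), by the claim. The multiplicities follow from Corollary~\ref{cor:mult}.
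\end{proof}

\begin{remar}
For $N=1$, parts (a) and (b) give back the isomorphism and the multiplicities of \cite{Li}. For this family the hypothesis on $v$ is also necessary: at every root of unity, $B(V)$ and $U(\fn)$ have different Hilbert series. Indeed, if $q_{NN}\ne1$, then $x_N$ is nilpotent in $B(V)$, while $e_N$ is not nilpotent in $U(\fn)$. If $q_{NN}=1$, then $v=\pm1$, so $[x_{N-1},x_N]=0$ in $B(V)$, while $[e_{N-1},e_N]\ne0$.
\end{remar}

\end{document}
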